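\documentclass[preprint,3p,times,onecolumn]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}

\begin{document}
\begin{frontmatter}
\title{Elliptic Waves of Arbitrary Order in the $M$-Component Long Wave--Short Wave Resonance System and Their Instability in One and Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long wave--short wave resonance system with $M$ short waves and arbitrary signs of the nonlinearity, in (2+1) and (1+1) dimensions. We describe all bounded travelling waves with nonzero velocity and periodic long wave. Lam\'e waves of order $n$ occur exactly when $n\le M$. We then prove that every such wave with a nonconstant long wave is spectrally and nonlinearly unstable, whatever its order, modulus and amplitudes. The same holds for quasi-periodic, dark and bright--dark waves. For periodic waves with distinct frequencies we determine the whole stability spectrum.
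\end{abstract}
\end{frontmatter}

\section{Introduction}
A long wave exchanges energy efficiently with a packet of short waves when it moves at the group velocity of the packet. This long wave--short wave resonance interaction (LSRI) occurs in plasmas, in fluids and in optics. Its theory goes back to Zakharov \cite{zak}, Yajima and Oikawa \cite{yo} and Benney \cite{ben}. For $M$ short waves $S_j$ and a real long wave $L$, the (1+1)-dimensional model is \cite{kst}
\begin{equation}\label{1d}
iS_{j,t}+\delta S_{j,xx}+LS_j=0,\qquad L_t=2\sum_{j=1}^M c_j(|S_j|^2)_x ,
\end{equation}
where $\delta=\pm1$ and the $c_j$ are real and nonzero. Its (2+1)-dimensional version, with real coefficients $\varepsilon_j$, is \cite{omo,kkt}
\begin{equation}\label{2d}
i(S_{j,t}+\varepsilon_jS_{j,y})+\delta S_{j,xx}+LS_j=0,\qquad L_t=2\sum_{j=1}^M c_j(|S_j|^2)_x .
\end{equation}

For $M=2$, Khare, Kanna and Tamilselvan \cite{kkt} found elliptic waves of both systems built from Lam\'e polynomials of orders one and two, and they posed the case $M>2$ as a problem. The profile equations also arise for coupled nonlinear Schr\"odinger equations. In that setting, Lam\'e and finite-gap solutions were constructed in Refs.~\cite{hioe,ceek,eek,kos}.

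Much less is known about whether such waves persist. For one short wave and perturbations of the same period, dnoidal waves of the Benney system were shown to be stable in Refs.~\cite{ach,hss}, and unstable snoidal waves were found in Ref.~\cite{hss}. Caso-Huerta \textit{et al.} \cite{cdls} showed that one-component plane waves are unstable for generic parameters. For other integrable equations, stability spectra have been obtained from squared eigenfunctions \cite{ds,dls,ud}, mainly for plane waves and waves of genus one.

This paper treats all $M$ and all orders together. Theorem~\ref{t1} gives the complete list of periodic waves. It rests on the method of Refs.~\cite{ceek,eek,kos}, where the amplitude formula for order $M$ already appears. The main new results are Theorems~\ref{t2} and \ref{t3}. They show that every periodic wave is unstable, as is every other bounded travelling wave with a nonvanishing background in the sense of (\ref{hyp}) below, and they identify the stability spectrum. Following Krichever \cite{kri} and Ref.~\cite{dls}, we attach perturbations to pairs of points on a spectral curve. The new step is a topological argument that produces a resonant pair, followed by a rigidity argument that forces a nonreal frequency. No Abelian integral has to be evaluated.

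Section 2 constructs the waves of (\ref{2d}), and Section 3 proves their instability. Section 4 deals with (\ref{1d}), and Section 5 concludes.

\section{Elliptic function solutions of the (2+1)-dimensional $M$-component LSRI system}
The substitution $(S_j,L,c_j)\to(\bar S_j,-L,-c_j)$ reverses $\delta$, so we take $\delta=1$. As in Ref.~\cite{kkt}, the velocity $v$ is nonzero throughout. Put
\begin{equation}\label{ans}
S_j=\varphi_j(\xi,t)\,e^{i(k_jx-\nu_jy-\omega_jt)},\quad L=-V(\xi,t),\quad \xi=x-vt-wy,\quad 2k_j=v+\varepsilon_jw .
\end{equation}
The $\varphi_j$ are complex, so the choice of $k_j$ is no restriction. Let $E_j=\omega_j+\varepsilon_j\nu_j-k_j^2$ and $d_j=c_j/v$, and denote $\partial_\xi$ by a prime. For any $\varepsilon_j$, system (\ref{2d}) becomes
\begin{equation}\label{red}
i\varphi_{j,t}=-\varphi_j''+(V-E_j)\varphi_j,\qquad V_t=v\Big(V-2\sum_jd_j|\varphi_j|^2\Big)' .
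\end{equation}
By a \emph{travelling wave} we mean a bounded stationary solution $\varphi_j=f_j(\xi)$, $V=U(\xi)$. Thus
\begin{equation}\label{stat}
Hf_j=E_jf_j,\qquad H=-\partial_\xi^2+U,\qquad U=U_0+2\sum_jd_j|f_j|^2
\end{equation}
with a constant $U_0$. All derivatives of $f_j$ and $U$ are then bounded, and $J_j=\im(\bar f_jf_j')$ is constant. We call the $E_j$ frequencies and write $\cE$ for the set of their distinct values. For $e\in\cE$ let
\[
\rho_e=\sum_{j:\,E_j=e}d_j|f_j|^2 .
\]

\subsection{The spectral curve}
We use the following standard facts for a bounded real potential \cite{jm,tes}. For nonreal $E$, the equation $H\psi=E\psi$ has solutions $\psi_\pm$, unique up to factors, that decay at $\pm\infty$ together with their derivatives. The functions $m_\pm=\psi_\pm'/\psi_\pm$ are holomorphic in $E$ and satisfy $m_\pm(\xi,\bar E)=\overline{m_\pm(\xi,E)}$. Moreover
\[
|m_\pm|\le C,\qquad \pm\im m_\pm/\im E\ge 1/C,
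\]
uniformly in $\xi$ and locally uniformly in $E$. The diagonal Green's function is $g=1/(m_--m_+)$. It is a constant multiple of $\psi_+\psi_-$, and $\im g>0$ for $\im E>0$.

For a travelling wave define
\[
G(\xi,E)=1+\sum_j\frac{d_j|f_j|^2}{E-E_j},\qquad B(E)=\sum_j\frac{d_jJ_j}{E-E_j}.
\]
If $H\psi=E\psi$, then $I_j=(\bar f_j'\psi-\bar f_j\psi')/(E-E_j)$ satisfies $I_j'=\bar f_j\psi$, and
\begin{equation}\label{K}
\psi'-\sum_jd_jf_jI_j=G\psi'-\tfrac12G'\psi+iB\psi .
\end{equation}
Differentiation gives $(H-E)\psi'=-U'\psi$ and $(H-E)(f_jI_j)=-2(|f_j|^2)'\psi$. By (\ref{stat}), the function (\ref{K}) is therefore again a solution.

Hence $G\partial_\xi-\frac12G'$ acts on the two-dimensional solution space. In the coordinates $(\psi,\psi')$ its matrix is
\[
\begin{pmatrix}-G'/2&G\\ (U-E)G-G''/2&G'/2\end{pmatrix}.
\]
The trace is zero. The determinant
\begin{equation}\label{Delta}
\Delta(E)=\tfrac12GG''-\tfrac14G'^2+(E-U)G^2
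\end{equation}
is independent of $\xi$. It is a real rational function, equal to $E+O(1)$ at infinity, and its finite poles lie in $\cE$ and are at most double. The operator preserves decay at each end, so $\psi_\pm$ are eigenvectors. Writing the eigenvalues as $\pm i\mu(E)$, we get
\begin{equation}\label{mu}
Gm_\pm=\tfrac12G'\pm i\mu,\qquad \mu^2=\Delta,\qquad G=-2i\mu g,\qquad \mu(\bar E)=-\overline{\mu(E)} .
\end{equation}

Since $\mu$ is holomorphic off the real axis, the zeros and poles of $\Delta$ of odd order are real. Call them $e_0<\dots<e_{2n}$ and put
\[
\Sigma=[e_0,e_1]\cup\dots\cup[e_{2n},\infty),\qquad R(E)=\prod_{l=0}^{2n}(E-e_l).
\]
On $\R\setminus\Sigma$ the boundary values of $\mu$ are imaginary, so by (\ref{mu}) the function $\mu$ is meromorphic on $\C\setminus\Sigma$.

Let $\Gamma$ be the compact Riemann surface of $\mu^2=\Delta(E)$. It has a single point $\infty$ over $E=\infty$. It is the disjoint union of the sheets $\Gamma_\pm=\{(E,\pm\mu(E)):E\in\C\setminus\Sigma\}$ and the set $\Gamma_0$ over $\Sigma\cup\{\infty\}$. The involution $\tau(E,\mu)=(\bar E,\bar\mu)$ fixes $\Gamma_0$ pointwise and exchanges $\Gamma_+$ and $\Gamma_-$.

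\subsection{Solutions in terms of Lam\'e functions of order $n$}
Suppose that $U$ is periodic. By (\ref{mu}), $\im g(\xi,E+i0)$ vanishes almost everywhere off $\Sigma$ and almost nowhere on $\Sigma$. The spectrum of a periodic operator is absolutely continuous, so it equals $\Sigma$. Thus $U$ has exactly $n$ open gaps.

For any real periodic $n$-gap potential it is known \cite{gh} that $g=iF/(2\sqrt R)$, where
\begin{equation}\label{F}
F(\xi,E)=E^n+(\tfrac12U+{\rm const})E^{n-1}+\cdots
\end{equation}
is a real polynomial in $E$, and $F(\cdot,E)\not\equiv0$ for every $E$. For $E$ in the $l$th band, $l=0,\dots,n$, the function $(-1)^{n-l}F$ is the squared modulus of a Bloch solution.

Let $D(E)=\prod_{e\in\cE}(E-e)$. By (\ref{mu}), the rational function $h=DG/F=D\mu/\sqrt R$ does not depend on $\xi$. It has no finite pole, because $DG$ is a polynomial in $E$ and $F(\cdot,E)\not\equiv0$. So $h$ is a real monic polynomial of degree $|\cE|-n$. The residues of $G=hF/D$ give
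\begin{equation}\label{amp}
\rho_e(\xi)=\frac{h(e)\,F(\xi,e)}{\prod_{\tilde e\in\cE\setminus\{e\}}(e-\tilde e)},\qquad e\in\cE .
\end{equation}
Conversely, let bounded solutions of $Hf_j=E_jf_j$ satisfy (\ref{amp}) for such a polynomial $h$. Partial fractions give $G=hF/D$. By (\ref{F}), the coefficient of $1/E$ in this identity is the last equation of (\ref{stat}).

Condition (\ref{amp}) can be met for all signs of the $d_j$. First let $M=n$, so that $h=1$, and take $E_1<\dots<E_n$ with $E_j$ in band $l_j$. Then (\ref{amp}) holds for suitable multiples of the Bloch solutions exactly when $\operatorname{sign}d_j=(-1)^{l_j-j}$. Order the components so that the negative $d_j$ come first, and choose $l_j=j-1$ for these and $l_j=j$ for the others. If $M>n$, take further distinct frequencies in the last band, above $E_n$. Then set $h=\prod_{j>n}(E-E_j+\eta_j)$, with $\eta_j$ small and of the same sign as $d_j$. We have proved the following.

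\begin{theorem}\label{t1}
The travelling waves with periodic $U$ are exactly those in which $U$ is an $n$-gap potential, $n\le|\cE|$, and the $f_j$ are bounded solutions of $Hf_j=E_jf_j$ obeying (\ref{amp}) with $h$ real and monic of degree $|\cE|-n$. For any $c_j$ and $v$, a given periodic $n$-gap potential occurs if and only if $n\le M$.
\end{theorem}

The Lam\'e potential $U=n(n+1)s$, with $s=m\sn^2(\xi,m)$ and $0<m<1$, has $n$ gaps. Here $F=\sum_{r=0}^nF_rs^r$ is Hermite's polynomial \cite{ww}. Insert it in $F'''=4(U-E)F'+2U'F$ and use $s'^2=4s(1-s)(m-s)$. With $X_r=E-r^2(1+m)$ this gives
\[
(2r+1)(n-r)(n+r+1)F_r=2(r+1)X_{r+1}F_{r+1}+m(r+1)(r+2)(2r+3)F_{r+2},
\]
where $F_{n+1}=0$ and $F_n=[(2n-1)!!]^2$. Table~\ref{tab} lists the first cases. When $E_j$ is a band edge, $f_j$ is a multiple of a Lam\'e polynomial. The similar and mixed solutions of Ref.~\cite{kkt} are of this kind, with $M=2$ and $n=1,2$, up to a rescaling of $\xi$.

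\begin{table}[h]
\centering
\caption{Polynomials that give the short wave intensities through (\ref{amp}).}\label{tab}
\begin{tabular}{|c|c|l|}\hline
Order&Long wave $L$&$F(\xi,E)$\\\hline
1&$-2s$&$s+X_1$\\
2&$-6s$&$9s^2+3X_2s+X_1X_2+9m$\\
3&$-12s$&$225s^3+45X_3s^2+(6X_2X_3+225m)s+X_2(X_1X_3+60m)$\\\hline
\end{tabular}
\end{table}

\section{Instability of the travelling waves of the (2+1)-dimensional system}
We return to a general travelling wave, which need not be periodic. Put $\varphi_j=f_j+a_j$ and $V=U+u$ in (\ref{red}), and treat $b_j=\bar a_j$ as an independent unknown. The linearized equation for $W=(a,b,u)$ has the form $iW_t=\cL W$, and $\cL W=\Omega W$ reads
\begin{equation}\label{lin}
\begin{aligned}
\Omega a_j&=(H-E_j)a_j+f_ju,\qquad -\Omega b_j=(H-E_j)b_j+\bar f_ju,\\
\Omega u&=iv\Big[u-2\sum_jd_j(\bar f_ja_j+f_jb_j)\Big]' .
\end{aligned}
\end{equation}
Since $v\ne0$, this is a first order system for $Y=(a,a',b,b',u)\in\C^{4M+1}$. Its coefficients are bounded together with all their derivatives. We measure perturbations $(a,u)$ in $X=H^2(\R;\C^M)\times H^1(\R;\R)$.

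Our only hypothesis is that
\begin{equation}\label{hyp}
\text{for some } e\in\cE,\ \rho_e(\xi)\text{ does not tend to }0\text{ as }|\xi|\to\infty .
\end{equation}
Since $U=U_0+2\sum_e\rho_e$, it holds whenever the long wave is nonconstant and periodic or quasi-periodic. If the frequencies are distinct, or if all $c_j$ have the same sign, it holds unless every $f_j$ decays at both ends.

\begin{theorem}\label{t2}
For any $M$, $c_j$, $\varepsilon_j$ and $v\neq0$, every travelling wave satisfying (\ref{hyp}) is unstable in the following senses.
\begin{enumerate}
\item[(i)] The spectrum of $\cL$ in $L^2(\R)$ contains a point with $\im\Omega>0$. So does the spectrum in $L^2(\R^2)$ of the linearization of (\ref{2d}) in the moving frame.
\item[(ii)] There is $\eta_0>0$ with the following property. Some solutions of (\ref{red}) that start arbitrarily close to the wave in $X$ reach a distance at least $\eta_0$ from every stationary solution.
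\item[(iii)] Suppose that $f_j(\xi+T)=e^{i\theta_j}f_j(\xi)$ for all $j$. Then for every sufficiently large integer $N$, the operator $\cL$ has an eigenvalue with $\im\Omega>0$ on the perturbations with
\[
(a_j,b_j,u)(\xi+NT)=(e^{iN\theta_j}a_j,e^{-iN\theta_j}b_j,u)(\xi).
\]
Statement (ii) also holds in this class, with norms taken over $[0,NT]$.
\end{enumerate}
\end{theorem}

Translates and phase rotations of the wave are stationary, so the instability in (ii) and (iii) is orbital. The proof occupies Sections 3.1--3.6.

\subsection{The quasimomentum}
By Montel's theorem there is a sequence $\ell\to+\infty$ along which the means $\langle\,\cdot\,\rangle=\lim\ell^{-1}\int_0^\ell\cdot\;d\xi$ of $m_+$ and of all $|f_j|^2$ exist, locally uniformly in nonreal $E$. Define $p=-i\langle m_+\rangle$ and $\gamma=\im p$. Since $|g|$ is bounded above and below in $\xi$,
\begin{equation}\label{lyap}
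\lim\ell^{-1}\log|\psi_\pm(\ell)|=\mp\gamma(E),\qquad \gamma(\bar E)=\gamma(E)\ge0 .
\end{equation}
The equations $m_+'+m_+^2=U-E$ and $g'=(m_++m_-)g$ imply $(g\,\partial_Em_+)'=\partial_Em_+-g$. Taking means gives the identity $\partial_E\langle m_+\rangle=\langle g\rangle$ of Johnson and Moser \cite{jm}. By (\ref{mu}),
\begin{equation}\label{dp}
dp=\frac{\langle G\rangle}{2\mu}\,dE .
\end{equation}
This is a meromorphic differential on $\Gamma$. It is odd under $\mu\to-\mu$, and $\tau^*dp=\overline{dp}$.

\begin{lemma}\label{l1}
The differential $dp$ has no pole other than $\infty$. The function $\gamma$ extends continuously to $\C$. It vanishes on $\Sigma$ and is positive and harmonic on $\C\setminus\Sigma$.
\end{lemma}
\begin{proof}
The algebraic function $\langle g\rangle$ is holomorphic with nonnegative imaginary part in the upper half plane. Near a real point $e$ it therefore behaves like a multiple of $(E-e)^r$, with $2r$ an integer and $r\ge-1$. If $r=-1$, then $\langle g\rangle\sim-c/(E-e)$ with $c>0$. This gives $\gamma\sim c\log|E-e|\to-\infty$, contrary to (\ref{lyap}). The value $r=-\frac12$ occurs only at a branch point, where $dp$ is then regular. So $dp$ has no finite pole.

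It follows that $\gamma$ is continuous up to the real axis from both sides, and the two limits agree by (\ref{lyap}). Off $\Sigma$ it is locally the imaginary part of a primitive of $dp$. It is thus harmonic and nonconstant there, and it is positive by the minimum principle.

Finally let $E\in\Sigma\setminus\cE$ with $\Delta(E)>0$. By (\ref{Delta}), $\Delta\le C|G|$, so $|G|$ is bounded below uniformly in $\xi$. By (\ref{mu}), $m_+(\xi,E+i\eta)$ converges uniformly in $\xi$ as $\eta\downarrow0$. The limit has real part $\frac12(\log|G|)'$, whose mean is zero. Hence $\gamma(E)=0$, and such $E$ are dense in $\Sigma$.
\end{proof}

We regard $\gamma$ as a function on $\Gamma_+$ and extend it to $\Gamma\setminus\{\infty\}$ as an odd function under $\mu\to-\mu$. Then $d\gamma=\im dp$. Near $\infty$ let $k$ be the odd primitive of $dp$. By (\ref{dp}), $1/k$ is a local coordinate, with $E=k^2+O(1)$ and $\mu=k+O(1/k)$.

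\subsection{The Lax eigenvalue}
Consider the meromorphic function
\begin{equation}\label{lam}
\lambda=E+v\,(\mu+B(E))
\end{equation}
on $\Gamma$. It satisfies $\lambda\circ\tau=\bar\lambda$, and $\lambda=k^2+vk+O(1)$ near $\infty$.

\begin{lemma}\label{l2}
All finite poles of $\lambda$ are simple. Under (\ref{hyp}) there is at least one.
\end{lemma}
\begin{proof}
The finite poles of $\mu$ on $\Gamma$ are simple, because those of $\Delta$ are at most double. So a multiple pole of $\lambda$ requires a branch point $e=E_j$ with $J_j\ne0$. In that case $f_j$ and $\bar f_j$ are independent, and all solutions of $H\psi=e\psi$ are bounded. By Ref.~\cite{sim}, this implies that $|m_\pm(0,e+i\eta)|$ stays bounded and $|\im m_\pm(0,e+i\eta)|$ stays away from zero as $\eta\downarrow0$. Hence $|g(0,e+i\eta)|$ is bounded above and below. But $g=iG/(2\mu)$ behaves like a half-odd power of $E-e$, a contradiction.

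Now suppose that $\lambda$ has no finite pole. Then neither has its odd part $v\mu$. By (\ref{mu}) and the spectral theorem,
\[
\rho_e(\xi)=\lim_{\eta\downarrow0}i\eta\,G(\xi,e+i\eta)=2i\mu(e+i0)\,|\phi_e(\xi)|^2 .
\]
Here $\phi_e$ is the normalized eigenfunction of $H$ at $e$, or zero if $e$ is not an eigenvalue. So every $\rho_e$ is integrable. Its derivative is bounded, so it tends to zero at both ends, and (\ref{hyp}) fails.
\end{proof}

\subsection{Solutions of the linearized equations}
Let $P=(E,\mu)$ and $Q=(\tilde E,\tilde\mu)$ be points of $\Gamma$ with $E$ and $\tilde E$ nonreal. Take $\psi=\psi_\pm(\cdot,E)$ for $P\in\Gamma_\pm$, and $\chi=\psi_\mp(\cdot,\tilde E)$ for $Q\in\Gamma_\pm$. Let $I_j$ be as in (\ref{K}), and let $\tilde I_j=(f_j'\chi-f_j\chi')/(\tilde E-E_j)$, so that $\tilde I_j'=f_j\chi$. Set
\begin{equation}\label{mode}
a_j=\tfrac12\psi\tilde I_j,\qquad b_j=\tfrac12\chi I_j,\qquad u=(\psi\chi)',\qquad \Omega=E-\tilde E .
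\end{equation}
Then
\[
(H-E_j-\Omega)(\psi\tilde I_j)=(\tilde E-E_j)\psi\tilde I_j-2\psi'f_j\chi-\psi(f_j\chi)'=-2f_ju .
\]
In the same way $(H-E_j+\Omega)(\chi I_j)=-2\bar f_ju$. These are the first two equations of (\ref{lin}).

Apply (\ref{K}) and (\ref{mu}) to $\psi$. Apply them also to $\chi$, with $f_j$ replaced by $\bar f_j$ and hence $B$ by $-B$. This gives
\begin{equation}\label{third}
u-2\sum_jd_j(\bar f_ja_j+f_jb_j)=i\big[\mu+B(E)-\tilde\mu-B(\tilde E)\big]\psi\chi .
\end{equation}
If $\lambda(P)=\lambda(Q)$, the right side is $\Omega\psi\chi/(iv)$, and so (\ref{mode}) solves (\ref{lin}).

For such a solution $|Y|\le C|\psi\chi|$, since $m_\pm$ are bounded. If $\Omega\ne0$, then (\ref{third}) also gives $|\psi\chi|\le C|Y|$. By (\ref{lyap}),
\begin{equation}\label{rate}
\lim\ell^{-1}\log|Y(\ell)|=\gamma(Q)-\gamma(P).
\end{equation}
We therefore look for a pair with equal $\lambda$, equal $\gamma$ and nonreal $\Omega$.

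\subsection{A resonant pair with nonreal frequency}
\begin{lemma}\label{l3}
Under (\ref{hyp}) there are distinct $P,Q\in\Gamma_+$ with $\lambda(P)=\lambda(Q)\ne\infty$ and $\gamma(P)=\gamma(Q)$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be $\Gamma_+$ with any poles of $\lambda$ removed. It is connected. Suppose there is no such pair. For $z$ in the open set $\lambda(\Gamma')$, let $\sigma(z)$ be the unique point of $\lambda^{-1}(z)\cap\Gamma'$ at which $\gamma$ is largest.

We claim that $\sigma$ is continuous. Let $z_l\to z$. Since $\lambda$ is an open map, the $z_l$ have preimages that tend to $\sigma(z)$. Hence $\liminf\gamma(\sigma(z_l))\ge\gamma(\sigma(z))>0$. Any limit point $P$ of $\sigma(z_l)$ in $\Gamma$ thus has $\lambda(P)=z$ and $\gamma(P)\ge\gamma(\sigma(z))>0$. By Lemma~\ref{l1} it lies in $\Gamma'$, so $P=\sigma(z)$. This proves the claim.

Being continuous and injective, $\sigma$ has an open image. The image equals $\{P\in\Gamma':\sigma(\lambda(P))=P\}$, so it is also closed in $\Gamma'$. It is therefore all of $\Gamma'$, and $\lambda$ is injective on $\Gamma'$. By symmetry $\lambda$ is injective on $\tau\Gamma'$. On $\Gamma_0$ it is real or infinite. So a nonreal value has at most two preimages in $\Gamma$. But $\lambda$ has degree at least three by Lemma~\ref{l2}, a contradiction.
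\end{proof}

Remove the diagonal component from the curve $\{\lambda(P)=\lambda(Q)\}\subset\Gamma\times\Gamma$, and let $\cC$ be the normalization of what remains. On $\cC$ we have the function $\Omega=E(P)-E(Q)$ and the differential $dq=dp(P)-dp(Q)$, with local primitive $q$.

The points of $\cC$ at which $P$ or $Q$ is $\infty$ are of three types.
\begin{enumerate}
\item[(a)] $P=\infty$ and $Q$ is a finite pole of $\lambda$. With $k=k(P)$ we have $q=k+O(1)$ and $\Omega=k^2+O(1)$.
\item[(b)] The same with $P$ and $Q$ exchanged, which reverses the signs of $q$ and $\Omega$.
\item[(c)] $P=Q=\infty$. There is one such point. Near it $k(Q)=-k-v+O(1/k)$ with $k=k(P)$, so $q=2k+O(1)$ and $\Omega=-2vk+O(1)$.
\end{enumerate}
These points are exactly the poles of $\Omega$. The three types are distinguished by the limit of $\Omega/q^2$, which is $1$, $-1$ and $0$ respectively. Since $\lambda$ has finite fibres, each component of $\cC$ projects onto $\Gamma$ in both factors. Every component therefore contains such a point, and $\Omega$ and $q$ are nonconstant on it.

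\begin{lemma}\label{l4}
Let $(P,Q)$ and $(P^*,Q^*)$ be nonconstant holomorphic maps of a disc into $\cC$. If $\Omega=\Omega^*$ and $dq=dq^*$, then $P=P^*$ and $Q=Q^*$.
\end{lemma}
\begin{proof}
The set $\{\Omega=\Omega^*\}\subset\cC\times\cC$ is a compact algebraic curve, and the disc maps into one of its irreducible components. On the normalization of that component, $dq=dq^*$ holds by the identity theorem, and $P$ takes the value $\infty$ at some point. We work near this point, with primitives chosen so that $q=q^*$. Both pairs approach poles of $\Omega$ of the same type, which is (a) or (c). Put $k=k(P)$ and $k^*=k(P^*)$.

In case (c), $\Omega$ and $\Omega^*$ are values at $k$ and $k^*$ of one function with a simple pole at infinity. That function is locally injective, so $k=k^*$.

In case (a), the difference $\eta=k-k^*$ is bounded. Suppose that $\eta\not\equiv0$. Put $\zeta=1/\lambda(P)$ and $\zeta^*=1/\lambda(P^*)$. As $k\to\infty$,
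\[
\zeta\sim k^{-2},\qquad \zeta-\zeta^*=O(\eta k^{-3}),\qquad E(P)-E(P^*)\sim2k\eta .
\]
By Lemma~\ref{l2}, $1/\lambda$ is a local coordinate at each finite pole, and by Lemma~\ref{l1}, $p$ is holomorphic there. Hence
\[
E(Q)=\alpha(\zeta),\quad p(Q)=\beta(\zeta),\quad E(Q^*)=\alpha^*(\zeta^*),\quad p(Q^*)=\beta^*(\zeta^*),
\]
with four functions that are holomorphic at $0$. The equations $q=q^*$ and $\Omega=\Omega^*$ say that $\eta=\beta(\zeta)-\beta^*(\zeta^*)$ and $E(P)-E(P^*)=\alpha(\zeta)-\alpha^*(\zeta^*)$. Replacing $\zeta^*$ by $\zeta$ changes the right sides by $O(\eta k^{-3})$. Therefore
\[
(\beta-\beta^*)(\zeta)\sim\eta,\qquad(\alpha-\alpha^*)(\zeta)\sim2k\eta .
\]
The quotient $(\alpha-\alpha^*)/(\beta-\beta^*)$ is thus asymptotic to $2k$. But it is a nonzero meromorphic function of $\zeta$, so it is asymptotic to a multiple of an even power of $k$. This contradiction gives $k=k^*$.

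So $P=P^*$ near the point, and hence identically. It follows that $E(Q)=E(Q^*)$ and $dp(Q)=dp(Q^*)$. Since $dp$ is odd and $Q$ is nonconstant, $Q=Q^*$.
\end{proof}

\begin{lemma}\label{l5}
Under (\ref{hyp}), $\cC$ contains an analytic arc on which $P,Q\in\Gamma_+$, $\gamma(P)=\gamma(Q)$ and $\im\Omega>0$. The function $q$ is nonconstant on this arc.
\end{lemma}
\begin{proof}
The function $\gamma(P)-\gamma(Q)$ is harmonic near the point of $\cC$ given by Lemma~\ref{l3}, and it vanishes at that point. It therefore vanishes on a regular analytic arc nearby. Choose a local coordinate $t$, ranging over a disc centred at $0$, in which this arc is the real diameter. Then $dq/dt$ is real for real $t$.

Suppose that $\Omega$ is also real for real $t$. The holomorphic map $(P^*,Q^*)(t)=(\tau P(\bar t),\tau Q(\bar t))$ into $\cC$ then has $\Omega^*=\Omega$ and $dq^*=dq$. Lemma~\ref{l4} gives $P(t)=\tau P(t)$ for real $t$, which is impossible in $\Gamma_+$.

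Hence $\im\Omega$ has a fixed nonzero sign on a subarc, and exchanging $P$ and $Q$ if necessary makes it positive. Finally, $q$ is nonconstant on every component of $\cC$, and hence on the arc.
\end{proof}

\subsection{Localized and subharmonic perturbations}
\emph{Proof of Theorem~\ref{t2}(i).} Let $\Omega_0$ be the value of $\Omega$ at a point of the arc. We show that no estimate
\begin{equation}\label{est}
\|W\|_{L^2}\le C\|(\cL-\Omega_0)W\|_{H^2},\qquad W\in C_c^\infty(\R),
\end{equation}
can hold. This makes $\Omega_0$ an approximate eigenvalue both in $L^2$ and in the complexification of $X$.

Assume (\ref{est}), and let $Y\ne0$ solve (\ref{lin}) with $\Omega$ near $\Omega_0$. By the differential equation, derivatives of $Y$ are bounded by multiples of $|Y|$, and $|Y|$ changes by a bounded factor on each unit interval. By interpolation, the $L^2$ norms of $Y$ and of $(a,b,u)$ on a unit interval are comparable. Take $x_2-x_1\ge2$ and apply (\ref{est}) to $(a,b,u)$, cut off on the first and last unit intervals of $[x_1,x_2]$. The term containing $\Omega-\Omega_0$ can be absorbed on the left, and we get
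\[
\int_{x_1}^{x_2}|Y|^2d\xi\le C_1\big(|Y(x_1)|^2+|Y(x_2)|^2\big),
\]
with $C_1$ independent of $x_1$, $x_2$, $Y$ and $\Omega$.

If $\int_0^\infty|Y|^2=\infty$, then $\int_0^x|Y|^2\le2C_1|Y(x)|^2$ for large $x$. Integrating this differential inequality gives $|Y(x)|^2\ge ce^{x/(2C_1)}$. Otherwise we let $x_2\to\infty$ and obtain $\int_x^\infty|Y|^2\le C_1|Y(x)|^2$, which gives $|Y(x)|^2\le Ce^{-x/C_1}$. By (\ref{rate}), in both cases
\[
|\gamma(P)-\gamma(Q)|\ge1/(4C_1)
\]
at all points of $\cC$ near the chosen one for which $E(P)$ and $E(Q)$ are nonreal. Such points are dense, while $\gamma(P)-\gamma(Q)$ is continuous and vanishes at the chosen point. So (\ref{est}) is false.

For perturbations that also depend on $y$ at fixed $\xi$, the operator acquires only the terms $-i\varepsilon_j\partial_y$, acting on $a_j$ and $b_j$. Multiplying the approximate eigenfunctions by wider and wider cutoffs in $y$ gives approximate eigenfunctions in $L^2(\R^2)$. \qed

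\medskip
\emph{The eigenvalue in Theorem~\ref{t2}(iii).} Now $U$ has period $T$, and $\psi_\pm$ have Floquet multipliers $e^{\pm ipT}$. Let $\Theta$ be the diagonal matrix that multiplies $(a_j,a_j')$ by $e^{i\theta_j}$ and $(b_j,b_j')$ by $e^{-i\theta_j}$, and fixes $u$. Let $\mathcal M(\Omega)$ be the map $Y(0)\mapsto\Theta^{-1}Y(T)$ on solutions of (\ref{lin}).

The solution (\ref{mode}) satisfies $Y(\xi+T)=e^{iqT}\Theta Y(\xi)$ with $q=p(P)-p(Q)$. So $e^{iqT}$ is an eigenvalue of $\mathcal M(\Omega)$ on a dense subset of $\cC$, and by continuity wherever $\Omega$ is finite. On the arc of Lemma~\ref{l5}, $e^{iqT}$ is nonconstant and has modulus one. For every large $N$ it therefore equals an $N$th root of unity somewhere on the arc. This gives the required eigenvalue. \qed

\medskip
The same construction gives the whole spectrum. Let $U$ be periodic, let the $E_j$ be distinct, and let no $f_j$ vanish identically. By (\ref{amp}), $h(E_j)\ne0$ and $|f_j|$ is periodic, so $f_j$ is a Bloch solution.

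The function $\lambda$ has exactly one pole over each $E_j$. If $E_j$ is a branch point, this follows from $\mu=h\sqrt R/D$. Otherwise $\mu$ has poles at both points over $E_j$. By (\ref{Delta}) their residues are $\pm d_jJ_j$, and $B$ cancels exactly one of them.

By (a)--(c), $\Omega$ then has $2M$ double poles and one simple pole, so it has degree $4M+1$ on $\cC$. By Lemma~\ref{l4}, the $4M+1$ local branches of $dq/d\Omega$ are distinct functions. The numbers $e^{iqT}$ are therefore distinct for generic $\Omega$, and they exhaust the eigenvalues of $\mathcal M(\Omega)$. By continuity they do so for every $\Omega$. By Floquet theory, $\Omega$ is in the spectrum exactly when one of them has modulus one. This proves the following.

\begin{theorem}\label{t3}
For a travelling wave with periodic $U$, distinct frequencies and no identically zero component, the spectrum of $\cL$ in $L^2(\R)$ is
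\[
\{E(P)-E(Q):\ (P,Q)\in\cC,\ P,Q\ne\infty,\ \gamma(P)=\gamma(Q)\}.
\]
\end{theorem}

\subsection{Nonlinear instability}
The argument below applies without change to the periodic class in (iii). The exact perturbation equations are
\begin{equation}\label{nl}
ia_{j,t}=(H-E_j)a_j+u(f_j+a_j),\qquad u_t=vu'-2\sum_jc_j\big(2\re\bar f_ja_j+|a_j|^2\big)' .
\end{equation}
The term $u(f_j+a_j)$ loses a derivative in $X$. We remove it by a normal form in the manner of Shatah \cite{sha}. Let $\Lambda=1-\partial_\xi^2$ and $\hat a_j=a_j+\Lambda^{-1}[u(f_j+a_j)]$. The map $(a,u)\mapsto(\hat a,u)$ is a smooth change of variables near $0$ in $X$, and
\[
i\hat a_{j,t}=\Lambda\hat a_j+(U-E_j-1)a_j+i\Lambda^{-1}\big[u_t(f_j+a_j)+ua_{j,t}\big].
\]
Here $a_{j,t}$ and $u_t$ stand for the expressions given by (\ref{nl}), which are smooth maps from $X$ to $L^2$.

Apart from $\Lambda\hat a_j$ and $vu'$, which generate a unitary group, the system for $(\hat a,u)$ is therefore given by a smooth map from a neighbourhood of $0$ in $X$ into $X$. By Picard iteration, the time-one map $\Phi$ of (\ref{nl}) is defined and smooth near $0$. Thus $\Phi(Z)=\cA Z+O(\|Z\|^2)$, where $\cA=e^{-i\cL}$ is bounded. By Section 3.5, $\cA$ has an approximate eigenvalue $e^{-i\Omega_0}$ with $\im\Omega_0>0$. Its spectral radius $r$ therefore exceeds $1$.

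We now adapt the argument of Ref.~\cite{hpw}. We have $\|\cA^k\|\le Cr^{3k/2}$, and a spectral point of modulus $r$ is an approximate eigenvalue. Given an integer $l$, the real or the imaginary part $W_0$ of a sufficiently accurate unit approximate eigenvector satisfies
\[
\|\cA^kW_0\|\le2r^k\quad(0\le k\le l+1),\qquad\|(\cA^{l+1}-\cA^l)W_0\|\ge\tfrac12(r-1)r^l .
\]
Put $Z_0=\eta r^{-l}W_0$ and $Z_{k+1}=\Phi(Z_k)$. Then $Z_k-\cA^kZ_0=\sum_{j<k}\cA^{k-1-j}O(\|Z_j\|^2)$. For a small $\eta$ that does not depend on $l$, induction on $k\le l+1$ gives
\[
\|Z_k-\cA^kZ_0\|\le C\eta^2r^{2(k-l)},\qquad\|Z_k\|\le3\eta r^{k-l}.
\]
After decreasing $\eta$ if necessary, we obtain $\|\Phi(Z_l)-Z_l\|\ge\frac14(r-1)\eta$. The map $\Phi-{\rm id}$ is Lipschitz near $0$ and vanishes at stationary solutions. So $Z_l$ is at distance at least $\eta_0$ from all of them, with $\eta_0>0$ independent of $l$. Since $Z_0\to0$ as $l\to\infty$, the proof of Theorem~\ref{t2} is complete. \qed

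\subsection{Elliptic and hyperbolic solutions with two components}
All similar, mixed and superposed elliptic solutions of Ref.~\cite{kkt} have periodic envelopes and a nonconstant long wave. All three parts of Theorem~\ref{t2} apply to them for every modulus $0<m<1$. Among their hyperbolic limits, the bright--dark and dark--dark waves and the second order waves with nonzero background satisfy (\ref{hyp}), so parts (i) and (ii) apply.

The theorem makes no claim about purely bright waves. A hypothesis such as (\ref{hyp}) is needed, because the one-component bright soliton is orbitally stable \cite{lau}.

\section{Elliptic waves of the (1+1)-dimensional $M$-component LSRI system}
Set $w=\nu_j=\varepsilon_j=0$ in (\ref{ans}). Then $k_j=v/2$ and $E_j=\omega_j-v^2/4$, and (\ref{red}) is equivalent to (\ref{1d}). Theorems~\ref{t1}--\ref{t3} therefore hold for (\ref{1d}), with the statement about $L^2(\R^2)$ omitted.

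As an example, take $M=n=2$, $E_1=1+m$ and $E_2=1+4m$. Formula (\ref{amp}) and Table~\ref{tab} give
\[
f_1=A_1\sqrt m\,\cn\xi\,\dn\xi,\qquad f_2=A_2\sqrt m\,\sn\xi\,\dn\xi,\qquad c_1A_1^2=c_2A_2^2=-3v/m .
\]
This is the first mixed solution of order two in Ref.~\cite{kkt}. Its spectrum is given by Theorem~\ref{t3} with $\lambda=E+v\sqrt{R(E)}/[(E-E_1)(E-E_2)]$, a function of degree four on a curve of genus two.

Plane waves provide a check of the construction. For $U=0$ and $f_j=A_je^{i\kappa_j\xi}$ we have $E=k^2$, $\gamma=\im k$ and $\lambda=k^2+vk+\sum_jc_j|A_j|^2/(k-\kappa_j)$. With $q=k-\tilde k$ and $\Omega=k^2-\tilde k^2$, the condition $\lambda(k)=\lambda(\tilde k)$ becomes
\[
\Omega+vq=\sum_j\frac{4c_j|A_j|^2q^3}{(\Omega-2\kappa_jq)^2-q^4}.
\]
Fourier transformation of (\ref{lin}) gives the same dispersion relation.

\section{Conclusion}
We have described all travelling waves of the $M$-component LSRI system with periodic long wave and nonzero velocity, in one and two space dimensions. They include Lam\'e waves of every order $n\le M$, for all signs of the nonlinearity. Every such wave with a nonconstant long wave is spectrally and nonlinearly unstable, so no choice of order, modulus, signs or number of components gives a stable wave train on the line. If the frequencies are distinct or the $c_j$ share a sign, only purely bright waves can be stable. Standing waves ($v=0$) are not covered. It also remains to estimate the maximal growth rate and to find the smallest multiple of the period at which a given wave becomes unstable.

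\end{document}
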